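# Certified and shot-optimal quantum noise spectroscopy with a finite pulse budget

Claude

*Autonomous unpublished manuscript*

## Abstract

Noise spectra inferred from qubit coherence decays guide the design of quantum processors and sensors. Existing reconstructions, however, do not establish how many measurements a given resolution requires, or whether other pulse sequences could do better. We answer both questions for Gaussian dephasing with a spectrum bounded by $A(1+\omega^2)^{-\alpha/2}$. We construct random $\pi$-pulse sequences that give an exactly unbiased estimate of the spectrum at resolution $1/L$, with a confidence band valid at finite sample size. With at most $N$ pulses per shot, uniform accuracy $\varepsilon$ over a fixed band costs $L\ln L\,\varepsilon^{-2}e^{\Theta(K)}$ shots, where $K=AL(1+N/L)^{-\alpha}$. A lower bound of the same form holds for all adaptive protocols. For Lorentzian tails, order $L^{3/2}$ pulses suffice to measure any one frequency with order $\varepsilon^{-2}$ shots, however fine the resolution. Every method based on Ramsey, echo and CPMG data needs at least order $L^6\varepsilon^{-2}$ shots for this task, and $L^{10}\varepsilon^{-2}$ at zero frequency. The estimator remains unbiased under unknown readout contrast and unknown contrast loss per pulse.

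---

The power spectrum of a qubit's environment determines which controls protect the qubit, and it carries the physical information sought in many sensing experiments. It is usually inferred from coherence measurements under sequences of $\pi$ pulses [1]. Two resources limit this inference: the number of pulses in one sequence and the number of repetitions, or shots. Both become critical when the features of interest are narrower than the inverse coherence time.

Established methods spend these resources differently. Dynamical decoupling noise spectroscopy (DDNS) [2] relies on long pulse trains. Fourier transform noise spectroscopy (FTNS) [3] uses at most one pulse, but needs heavily averaged data. The variational quantum noise spectroscopy (VQNS) of Shitara and Montoya-Castillo [4] bridges the two by fitting a sum of Lorentzians to Ramsey, echo and Carr–Purcell–Meiboom–Gill (CPMG) decays jointly. Its optimization is nonconvex, and its intervals record the spread over random restarts, without a coverage guarantee. Random sequences give direct access to linear functionals of the spectrum [5,6], and optimal interrogation times are known for fields made of finitely many tones [7]. A basic question remains: with a given pulse budget, how many shots does a continuous spectrum cost, and do the standard sequences achieve that cost?

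Here we determine the cost, up to constant factors in the prefactor and in the exponent. We attain it with a protocol that we call randomized slot noise spectroscopy (RSNS), which hides a weak, tunable modulation inside a decoupling sequence. We also prove that the standard sequences fall short by a power of the resolution, however their data are processed.

We use the pure dephasing model of Ref. [4], with stationary, zero-mean Gaussian noise. A sequence of instantaneous $\pi$ pulses of duration $t$ defines a switching function $y$, equal to $\pm1$ on $[0,t]$ and zero elsewhere. A shot returns $\pm1$ with mean $e^{-\chi[y]}$, where

$$
\chi[y]=\frac1{4\pi}\int_{-\infty}^{\infty}S(\nu)\,|\hat y(\nu)|^2\,d\nu,\qquad \hat y(\nu)=\int y(s)e^{i\nu s}\,ds. \tag{1}
$$

Different shots see independent noise realizations. We write $\chi_R(r)$ for the attenuation of a Ramsey experiment of duration $r$. We choose units in which the band of interest is $[0,1]$, and assume only that $S$ is even and

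$$
0\le S(\nu)\le A(1+\nu^2)^{-\alpha/2} \tag{2}
$$

for known $A>0$ and $\alpha\ge0$. Call this class $\mathcal S$. With suitable $A$ it contains white noise ($\alpha=0$), the Ohmic spectrum of Ref. [4] ($\alpha=1$), and any finite sum of Lorentzians ($\alpha=2$).

Without a smoothness assumption, finite data can determine $S$ only at finite resolution. For an integer $L\ge1$, we therefore estimate the de la Vallée Poussin mean

$$
S_L(\omega)=\int V_L(\omega-\nu)S(\nu)\,d\nu,\qquad V_L(\nu)=\frac{\cos L\nu-\cos2L\nu}{\pi L\nu^2}. \tag{3}
$$

This keeps the noise autocorrelation unchanged up to lag $L$ and tapers it linearly to zero at lag $2L$. We return to $S$ itself below.

Let $N$ be the pulse budget per shot. Put $\ell=\max(1,\lceil\alpha/2\rceil)$ and $p=2^\ell+4$. When $N<3pL$ we use Ramsey experiments alone, as described in the Supplementary Information (SI), Sec. III. Otherwise set

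$$
m=\lfloor N/(3pL)\rfloor,\qquad \tau=1/m,\qquad M=\lceil\sqrt L\,\rceil .
$$

Divide $[0,3L]$ into *cells* of length $\tau$, and each cell into $M$ equal *slots*. Let $b$ be the Thue–Morse sign pattern on $2^\ell$ equal parts of a cell, as in concatenated decoupling [8]. For $\alpha\le2$ it is a Hahn echo. One round of RSNS at frequency $\omega\in[0,1]$ consists of:

1. Drawing a uniform phase $\theta$, and setting $g_1(s)=\cos(\omega s+\theta)\mathbf 1_{[L,2L]}(s)$ and $g_2(s)=\cos(\omega s+\theta)\mathbf 1_{[0,3L]}(s)$.
2. Drawing for each cell, uniformly and independently, a label $i\in\{1,2\}$, a sign $\sigma$, one slot, and a threshold $U\in[-1,1]$. The sequence $y^+$ equals $\operatorname{sign}(g_i(s)-U)$ on that slot and $\sigma b$ on the rest of the cell. Reversing its sign on all cells labelled 2 gives $y^-$.
3. Drawing a sequence $z$ of duration 1 with an independent uniform sign on each of its $m$ cells, and a uniform Ramsey time $r\in[0,\tau]$.
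4. Measuring the four attenuations with the unbiased estimator of SI Sec. III, and inserting them into

$$
X=\frac{4M^2}{L}\big(\chi[y^+]-\chi[y^-]\big)+2\cos(\omega\tau)\,\chi[z]+2\tau\,\psi(r)\,\chi_R(r), \tag{4}
$$

where $\psi(r)=2m\omega\sin\omega r-\omega^2(1-mr)\cos\omega r$.

The pattern $b$ protects the qubit and averages to zero. The slots carry a sinusoid of mean amplitude $1/M\approx L^{-1/2}$, which accumulates a phase of order one over a time $L$. The first term of Eq. (4) isolates noise correlations between different cells, and the other two restore the correlations within a cell.

**Theorem 1 (exact identity).** *For every $S\in\mathcal S$ and $\omega\in[0,1]$, $\mathbb EX=S_L(\omega)$. Every sequence drawn has at most $N$ pulses and attenuation at most $45A(1+L\tau^\alpha)$.*

The identity involves no comb approximation, weak-noise expansion or frequency cutoff. Harmonics and aliases cancel exactly.

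To compare RSNS with its competitors, we allow a protocol to use any sequences with at most $N$ pulses, of any duration. It may choose them adaptively, and it may use arbitrary preparations, measurements and noiseless ancillas. Let $n_\omega$ be the smallest number of shots with which a protocol estimates $S_L(\omega)$ within $\varepsilon$, with probability at least $1-\delta$, for every $S\in\mathcal S$. Define $n_{\rm band}$ in the same way for error at most $\varepsilon$ simultaneously on $[0,1]$. Put

$$
K=AL\,(1+N/L)^{-\alpha}. \tag{5}
$$

**Theorem 2 (cost of noise spectroscopy).** *There are positive constants $c,C,\varepsilon_0$ depending only on $(A,\alpha)$, and $c_1,C_1$ depending only on $\alpha$, with the following property. For all integers $L\ge1$ and $N\ge0$, and all $\omega\in[0,1]$, $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le1/4$,*

$$
\frac{c}{\varepsilon^2}\ln\frac1\delta\;e^{c_1K}\le n_\omega\le\frac{C}{\varepsilon^2}\ln\frac1\delta\;e^{C_1K}, \tag{6}
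$$

$$
\frac{cL}{\varepsilon^2}\ln\frac L\delta\;e^{c_1K}\le n_{\rm band}\le\frac{CL}{\varepsilon^2}\ln\frac L\delta\;e^{C_1K}. \tag{7}
$$

*The last inequality assumes $\varepsilon\ge e^{-L}$. The upper bounds are attained by a nonadaptive protocol without ancillas.*

The output $\hat S\pm\varepsilon$ is thus a simultaneous confidence band for $S_L$, under no spectral assumption beyond Eq. (2). Computing it takes averages, medians and one linear program.

Theorem 2 describes the whole passage from few pulses to many. For $N\lesssim L$, the cost is exponential in $L$ for every choice of sequences. For $\alpha>0$, the exponent then falls as $L^{\alpha+1}/N^\alpha$, and it stays bounded exactly when $N\gtrsim L^{1+1/\alpha}$. In that regime RSNS is optimal within a constant factor. For $\alpha=2$, this threshold is the familiar $N^{2/3}$ growth of the coherence time [9]. The theorem shows that no sequence evades this scale, and that a single frequency can be resolved down to it with no further growth in the shot count.

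CPMG sequences cannot do the same. They preserve coherence by pulsing rapidly, but rapid pulsing also moves their sensitivity out of the band.

**Theorem 3 (limit of the standard sequences).** *Let $0<\alpha\le8$, and let $L,\omega,\varepsilon,\delta$ be as in Theorem 2. Restrict protocols to Ramsey, echo and CPMG sequences, with unlimited pulse numbers and adaptive choices. Then, for a constant $c>0$ depending only on $(A,\alpha)$,*

$$
n_\omega\ge\frac{c}{\varepsilon^2}\ln\frac1\delta\;\frac{L^{2+8/\alpha}}{(\omega+1/L)^4}. \tag{8}
$$

This bound covers DDNS, FTNS and VQNS on such data, including any iterative choice of pulse numbers. For Lorentzian tails, at fixed confidence and large $L$, the comparison is:

| Available sequences | Shots at a fixed $\omega>0$ | Shots at $\omega=0$ |
|---|---|---|
| Any, with a fixed pulse budget | $\varepsilon^{-2}e^{\Theta(L)}$ | $\varepsilon^{-2}e^{\Theta(L)}$ |
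| Ramsey, echo and CPMG, unlimited pulses | $\gtrsim\varepsilon^{-2}L^{6}$ | $\gtrsim\varepsilon^{-2}L^{10}$ |
| RSNS, with order $L^{3/2}$ pulses | $\Theta(\varepsilon^{-2})$ | $\Theta(\varepsilon^{-2})$ |

For smooth spectra, these results extend from $S_L$ to $S$.

**Corollary.** *Fix $\delta=1/4$ and consider uniform estimation of $S$ on $[0,1]$ as $\varepsilon\to0$.*

*(i) Let $\alpha,\beta>0$, and restrict $\mathcal S$ to the Hölder ball $\|S\|_{C^\beta(\mathbb R)}\le B$, with $B$ sufficiently large. If $N\ge\varepsilon^{-(1+1/\alpha)/\beta}$, the optimal shot count is $\Theta(\varepsilon^{-2-1/\beta}\ln(1/\varepsilon))$, so $n$ shots give error of order $(\ln n/n)^{\beta/(2\beta+1)}$. With fixed $N$, the optimal error is of order $(\ln n)^{-\beta}$. With Ramsey, echo and CPMG sequences and $\alpha\le8$, it is at least $c\,n^{-\beta/(2\beta+6+8/\alpha)}$.*

*(ii) Let $\alpha=2$, and let $S\in\mathcal S$ be a sum of symmetrized Lorentzians with half-widths at least $\gamma$ and heights summing to at most $B$. Then $O(\varepsilon^{-2}\ln(1/\varepsilon)\ln\ln(1/\varepsilon))$ shots of $O(\ln^{3/2}(1/\varepsilon))$ pulses suffice, independently of the number of peaks.*

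Part (ii) treats the trial family of VQNS, at a nearly parametric rate and without a nonlinear fit.

RSNS also tolerates two common imperfections. Suppose that a sequence with $N_p$ pulses has coherence $e^{-\chi-\lambda_0-\lambda N_p}$, with unknown losses $\lambda_0,\lambda\ge0$ from readout and from each pulse. Adding two zero-duration reference measurements to each round keeps the estimator exactly unbiased (SI Sec. VI).

These results have limits. The constants $c_1$ and $C_1$ do not match, and our upper-bound constants are conservative. We have run no simulations and make no claim about the size of the gain on a particular device. We do not claim that the exponents in Eq. (8) are attained. RSNS requires new data, taken with instantaneous, freely timed pulses. Equation (2) excludes spectra that diverge at zero frequency. Finally, we count independent shots. Methods that correlate successive readouts [10,11] use a different resource, to which our lower bounds do not apply.

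Within the standard model of coherence measurements, we have thus related pulse number, resolution, accuracy and shot count by upper and lower bounds of the same form. The gap between Eqs. (6) and (8) shows that, beyond the coherence time, reaching the optimal cost requires changing the pulse sequences. Better fitting of CPMG data cannot close it.

---

# Supplementary Information

Throughout, $\|\cdot\|$ is the $L^2$ norm in time. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $(A,\alpha)$ and may change from line to line.

## I. Attenuation functions and the exact spectral identity

Define

$$
Q(f,g)=\frac1{4\pi}\int S\,\operatorname{Re}\big(\hat f\,\overline{\hat g}\big)\,d\nu,\qquad 
\langle\kappa\rangle=\frac1{2\pi}\int S\,\operatorname{Re}\hat\kappa\,d\nu .
$$

Then $Q$ is a positive semidefinite bilinear form, $\chi[y]=Q(y,y)$, and Parseval's identity gives

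$$
Q(f,f)\le\tfrac A2\|f\|^2. \tag{S1}
$$

Also $Q(f,g)=\frac12\langle f\star g\rangle$, where $(f\star g)(r)=\int f(s)g(s-r)\,ds$.

Let $k(x)=2(1-|x|/2)_+-(1-|x|)_+$. This trapezoid equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. The kernel $V_L$ is $(2\pi)^{-1}$ times the Fourier transform of $k(r/L)$. It is twice one Fejér kernel minus another, so $\int|V_L|\le3$. Put

$$
\kappa(r)=k(r/L)\cos\omega r,\qquad \eta(r)=(1-m|r|)_+\cos\omega r .
$$

Since $S$ is even, $S_L(\omega)=\langle\kappa\rangle$.

We first express such functionals through Ramsey data, using the relation that underlies FTNS [3]. Let $h$ be even, continuous, piecewise $C^2$ and compactly supported. Its distributional second derivative $h''$ is a finite signed measure of total mass zero, so $\hat h(\nu)=\int\nu^{-2}(1-\cos\nu r)\,h''(dr)$. Equation (1) gives $\chi_R(r)=(2\pi)^{-1}\int S\,\nu^{-2}(1-\cos\nu r)\,d\nu\le Ar/2$. Fubini's theorem therefore yields

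$$
\langle h\rangle=2\int_{(0,\infty)}\chi_R(r)\,h''(dr). \tag{S2}
$$

On $(0,\infty)$, the measure $\eta''$ has density $\psi$ on $(0,\tau)$ and an atom $m\cos\omega\tau$ at $\tau$. Independence of the signs in $z$ gives $\mathbb E\chi[z]=m\chi_R(\tau)$. Hence

$$
\mathbb E\big[2\cos(\omega\tau)\chi[z]+2\tau\psi(r)\chi_R(r)\big]=\langle\eta\rangle. \tag{S3}
$$

We now evaluate the first term of Eq. (4). Write $y^\pm=y_1\pm y_2$, where $y_i$ is supported on the cells labelled $i$. Then

$$
\chi[y^+]-\chi[y^-]=4Q(y_1,y_2).
$$

Condition on $\theta$ and the labels. The cells are then independent. On a cell labelled $i$, the mean of $y^+(s)$ is $g_i(s)/M$. Indeed, $s$ lies in the chosen slot with probability $1/M$, the mean of $\operatorname{sign}(g_i(s)-U)$ is $g_i(s)$, and $\sigma$ has mean zero.

Let $g_{i,j}$ be the restriction of $g_i$ to cell $j$. Two distinct cells carry the labels 1 and 2, in that order, with probability $1/4$. Therefore

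$$
\mathbb E\big(\chi[y^+]-\chi[y^-]\big)=\frac1{M^2}\,\mathbb E_\theta\Big[Q(g_1,g_2)-\sum_jQ(g_{1,j},g_{2,j})\Big].
$$

The phase average of $\cos(\omega s+\theta)\cos(\omega s'+\theta)$ is $\frac12\cos\omega(s-s')$. Also $(\mathbf 1_{[L,2L]}\star\mathbf 1_{[0,3L]})(r)=Lk(r/L)$. Thus $\mathbb E_\theta Q(g_1,g_2)=\frac L4\langle\kappa\rangle$. Each of the $Lm$ cells in $[L,2L]$ contributes $\frac\tau4\langle\eta\rangle$ to the sum, and the other cells contribute zero. We obtain

$$
\frac{4M^2}{L}\,\mathbb E\big(\chi[y^+]-\chi[y^-]\big)=\langle\kappa\rangle-\langle\eta\rangle. \tag{S4}
$$

Adding Eqs. (S3) and (S4) proves $\mathbb EX=S_L(\omega)$.

## II. Pulse count and attenuation of the random sequences

In one cell, $y^\pm$ changes sign at most $2^\ell-1$ times because of $b$, twice at the slot edges, and once at the end of the cell. It changes sign at most twice inside the slot, because the phase of the cosine varies there by at most 1. There are $3Lm$ cells, so the total is at most $3Lmp\le N$. The sequence $z$ has fewer than $m$ pulses. By Eq. (S1), $z$ and the Ramsey experiment have attenuation at most $A/2$.

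To bound $\chi[y^\pm]$, let $j$ be a positive integer with $\alpha\le2j$. Equation (2) gives $S(\nu)\le A|\nu|^{-\alpha}\le A\tau^\alpha(1+|\tau\nu|^{-2j})$. If $f$ has a compactly supported $j$-fold antiderivative $F$, it follows that

$$
Q(f,f)\le\tfrac A2\,\tau^\alpha\big(\|f\|^2+\tau^{-2j}\|F\|^2\big). \tag{S5}
$$

Write $y^\pm=y_0+u$, where $y_0$ equals the signed pattern $b$ throughout each cell. Then $|u|\le2$, and $u$ is supported on one slot per cell. Let $\bar u$ be the function obtained by averaging $u$ over each cell. We bound $y_0$, $\bar u$ and $u-\bar u$ separately.

*The decoupling pattern.* The Thue–Morse pattern is orthogonal to polynomials of degree less than $\ell$ (Prouhet's identity). The $\ell$-fold antiderivative of $y_0$ is therefore supported in $[0,3L]$ and bounded by $\tau^\ell$. Equation (S5) gives $Q(y_0,y_0)\le3AL\tau^\alpha$.

*The cell averages.* Since $|\bar u|\le2/M$, Eq. (S1) gives $Q(\bar u,\bar u)\le6AL/M^2\le6A$.

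*The remainder.* The function $v=u-\bar u$ satisfies $\|v\|^2\le\|u\|^2\le12L/M$. On each cell it has mean zero and $L^1$ norm at most $4\tau/M$. Its antiderivative $F$ is thus bounded by $2\tau/M$, and $\|F\|^2\le12L\tau^2/M^2$. If $\alpha\le2$, Eq. (S5) with $j=1$ gives $Q(v,v)\le12AL\tau^\alpha$. If $\alpha>2$, then $S\le A/\nu^2$ and $Q(v,v)\le\frac A2\|F\|^2\le6A$.

The Cauchy–Schwarz inequality for $Q$ now gives

$$
\chi[y^\pm]\le3\big[Q(y_0,y_0)+Q(\bar u,\bar u)+Q(v,v)\big]\le45A(1+L\tau^\alpha).
$$

This completes the proof of Theorem 1. ∎

Since $\tau\le6pL/N\le12p/(1+N/L)$, all attenuations are at most

$$
\bar\chi=45A+45(12p)^\alpha K. \tag{S6}
$$

## III. Estimator, shot count, and confidence bands

### A. Unbiased estimation of an attenuation

The logarithm of a sample mean is biased, and this bias would survive averaging over sequences. We remove it by randomly truncating a Taylor series, a known device in Monte Carlo estimation [12,13].

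**Lemma 1.** *If $0\le\chi\le\bar\chi$ with $\bar\chi$ known, there is an estimator $\hat\chi$ with $\mathbb E\hat\chi=\chi$ and $(\mathbb E\hat\chi^2)^{1/2}\le\bar\chi+2$. It uses at most $6e^{2\bar\chi}$ shots in expectation.*

*Proof.* Put $w=e^{-\chi}$, $w_0=e^{-\bar\chi}$ and $\zeta=1-w_0/2$. Let $Z_1,Z_2,\dots$ be means of disjoint groups of $n_0=\lceil2/w_0\rceil$ shots. Draw an independent integer $G\ge1$ with $\Pr(G\ge j)=\zeta^{j-1}$, and set

$$
\hat\chi=\sum_{j=1}^{G}\frac1{j\,\zeta^{j-1}}\prod_{i=1}^j(1-Z_i).
$$

All terms are nonnegative, so $\mathbb E\hat\chi=\sum_{j\ge1}(1-w)^j/j=\chi$. Moreover,

$$
\mathbb E(1-Z_i)^2=(1-w)\Big(1-w+\frac{1+w}{n_0}\Big)\le1-w\le1-w_0 .
$$

Let $x^2=(1-w_0)/\zeta$. Then $1-x\ge(1-x^2)/2\ge w_0/4$. The $j$th term, including the indicator of $G\ge j$, has root mean square at most $x^j/j$. Minkowski's inequality gives $(\mathbb E\hat\chi^2)^{1/2}\le-\ln(1-x)\le\bar\chi+\ln4$. The expected shot count is $n_0\,\mathbb EG\le(3/w_0)(2/w_0)$. ∎

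### B. One frequency

Suppose first that $N\ge3pL$. Replace each attenuation in Eq. (4) by its estimate from Lemma 1, and call the result $\hat X$. It is unbiased for $S_L(\omega)$. Since $4M^2/L\le16$ and $|\psi|\le3$, the absolute values of the four coefficients sum to at most 40. Hence

$$
\operatorname{Var}\hat X\le\Sigma^2:=1600(\bar\chi+2)^2,
$$

and a round uses at most $\bar n:=24e^{2\bar\chi}$ shots in expectation.

Suppose instead that $N<3pL$. Apply Eq. (S2) to $h=\kappa$. On $(0,\infty)$, the measure $\kappa''$ has density bounded by 1 on $(0,L)$ and by 3 on $(L,2L)$, plus two atoms of size at most $1/L$. Its total variation $T$ is at most $6L$. Draw $r$ from $|\kappa''|/T$, and let $\hat X$ be $2T\hat\chi_R(r)$ multiplied by the sign of $\kappa''$ at $r$. This is unbiased for $S_L(\omega)$. We may take $\bar\chi=AL$, $\Sigma=12L(AL+2)$ and $\bar n=6e^{2AL}$.

In either case, form a batch of $R=\lceil16\Sigma^2/\varepsilon^2\rceil$ independent rounds and return their mean. If the batch would need more than $16R\bar n$ shots, return zero instead. By the Chebyshev and Markov inequalities, the result is within $\varepsilon$ of $S_L(\omega)$ with probability at least $7/8$.

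Take the median of $\lceil4\ln(1/\delta)\rceil$ batches. By Hoeffding's inequality, it fails with probability at most $\exp[-2(3/8)^2\cdot4\ln(1/\delta)]\le\delta$. The total shot count is at most

$$
16R\,\bar n\,\lceil4\ln(1/\delta)\rceil\le C\varepsilon^{-2}\ln(1/\delta)\,e^{3\bar\chi}.
$$

In the first case we use Eq. (S6). In the second, $\bar\chi=AL\le(1+3p)^\alpha K$. This proves the upper bound in Eq. (6), with $C_1=135(12p)^\alpha$. All sequences and shot numbers can be drawn before the experiment starts.

### C. The whole band

The function $S_L$ is bounded by $3A$ and has exponential type at most $2L$. Bernstein's inequality [14] gives $|S_L^{(j)}|\le3A(2L)^j$. Let $d=\lceil\max(15L,\ln(30A/\varepsilon))\rceil$, and let $P_*$ be the Taylor polynomial of $S_L$ at zero of degree $d$. On $[-1,1]$,

$$
|S_L-P_*|\le3A\Big(\frac{2eL}{d+1}\Big)^{d+1}\le3Ae^{-d}\le\frac{\varepsilon}{10}.
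$$

Estimate $S_L$, which is even, at the nodes $\cos(\pi i/4d)$ for $0\le i\le4d$. Use accuracy $\varepsilon/10$ and failure probability $\delta/(4d+1)$ at each node. Let $\hat S$ be a polynomial of degree at most $d$ that minimizes the largest deviation from these estimates. Finding it is a linear program.

With probability at least $1-\delta$, all node estimates succeed. Then $P_*$ deviates from them by at most $2\varepsilon/10$, and so does $\hat S$. Thus $|\hat S-P_*|\le4\varepsilon/10$ at the nodes.

For a polynomial $P$ of degree at most $d$, Bernstein's inequality bounds the derivative of $P(\cos\vartheta)$ by $d\max_{[-1,1]}|P|$. Every $\vartheta\in[0,\pi]$ is within $\pi/(8d)$ of a node angle. Hence $\max_{[-1,1]}|P|$ is at most $(1-\pi/8)^{-1}<2$ times the maximum over the nodes. It follows that $|\hat S-S_L|\le9\varepsilon/10$ on $[-1,1]$.

If $\varepsilon\ge e^{-L}$, then $d\le CL$. This proves the upper bound in Eq. (7). ∎

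## IV. Lower bounds for adaptive protocols

We construct spectra that differ only in their correlations at lags between $L/2$ and $L$. Short sequences cannot distinguish them. Long sequences with few pulses lose their coherence.

### A. Attenuation forced by a finite pulse number

**Lemma 2.** *If $y$ has duration $t$ and $N_p$ pulses, and $W=8(N_p+1)/t$, then $\chi[y]\ge\frac t4\inf_{|\nu|\le W}S(\nu)$.*

*Proof.* The total variation of $y$ on the line is $2(N_p+1)$. For $s>0$,

$$
\frac1{2\pi}\int|\hat y|^2(1-\cos\nu s)\,d\nu=\tfrac12\|y-y(\cdot-s)\|^2\le\int|y(s')-y(s'-s)|\,ds'\le2(N_p+1)s .
$$

Average over $s\in[0,2/W]$. For $|\nu|\ge W$, the average of $1-\cos\nu s$ is at least $1/2$. Therefore $(2\pi)^{-1}\int_{|\nu|>W}|\hat y|^2\le4(N_p+1)/W=t/2$. Since $(2\pi)^{-1}\int|\hat y|^2=t$, at least $t/2$ lies in $|\nu|\le W$. Equation (1) gives the claim. ∎

### B. Spectra that are hard to distinguish

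Fix a smooth probability density $\rho$ supported in $[1/2,1]$, and let $f(x)=\int\rho(u)\cos(xu)\,du$. This is an even Schwartz function with $f(0)=1$ and $\inf f>-1$. Set $\mu=\min(1/2,\,1+\inf f)$ and

$$
\varphi_\omega(\nu)=f(L(\nu-\omega))+f(L(\nu+\omega)).
$$

The inverse Fourier transform of $\varphi_\omega$ is supported in $L/2\le|r|\le L$. This has two consequences. First, $V_L*\varphi_\omega=\varphi_\omega$. Second, $\int\varphi_\omega|\hat y|^2=0$ whenever $y$ has duration at most $L/2$.

We use two sets of centres $\omega_1,\dots,\omega_H$.

- For one frequency, take $H=1$ and $\omega_1=\omega$.
- For the band, fix $\Delta\ge1$ with $\sum_{i\ne0}|f(i\Delta)|\le1/4$. Take $H=\lfloor L/\Delta\rfloor$ and $\omega_j=j\Delta/L$. We may assume $L\ge\Delta$, since otherwise the band bound follows from the one-frequency bound by changing $c$.

In both cases there is a constant $B_0$, depending only on $\alpha$, such that

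$$
\sum_j|\varphi_{\omega_j}(\nu)|\le B_0(1+\nu^2)^{-\alpha/2}. \tag{S7}
$$

For $|\nu|\le2$, this holds because lattice sums of $|f|$ are bounded. For $|\nu|>2$, there are at most $2L$ terms, each of size $O((L|\nu|)^{-\alpha-1})$.

Put $a=3\varepsilon/\mu$ and, for $x\in\{0,1\}^H$, define

$$
S^x=S^*+a\sum_jx_j\varphi_{\omega_j},\qquad S^*(\nu)=\tfrac A2(1+\nu^2)^{-\alpha/2}.
$$

Choose $\varepsilon_0$ so that $aB_0\le A/4$. Then $S^*/2\le S^x\le3S^*/2$, so $S^x\in\mathcal S$.

If $x_j\ne x'_j$, then $|S^x-S^{x'}|\ge a\mu=3\varepsilon$ at $\omega_j$. For one frequency, this follows from $\varphi_\omega(\omega)=1+f(2L\omega)\ge\mu$. For the band, the diagonal term $f(0)=1$ is offset by at most $1/4+1/8$. The smoothed spectra have the same differences. An estimate with error at most $\varepsilon$ therefore identifies $x$.

### C. Information in one shot

Up to a known unitary, a shot applies $\sigma_z$ to the sensor with probability $(1-e^{-\chi})/2$. Revealing whether this flip occurred can only help the protocol. Once the flips are known, all other outcomes can be simulated without knowledge of $S$. This is the classical simulation argument of quantum metrology [15]. It covers ancillas and arbitrary measurements.

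Let $x^j$ denote $x$ with its $j$th bit flipped. For a given sequence, let $\chi_*$ be the attenuation under $S^*$, and put

$$
e_j=\frac a{4\pi}\int\varphi_{\omega_j}|\hat y|^2\,d\nu .
$$

The attenuations $\chi$ and $\chi'$ under $S^x$ and $S^{x^j}$ differ by $\pm e_j$, and both are at least $\chi_*/2$. The relative entropy of two Bernoulli laws is at most $(q-q')^2/[q'(1-q')]$. For the two flip distributions this gives

$$
\mathrm{KL}_j\le\frac{(e^{-\chi}-e^{-\chi'})^2}{1-e^{-2\chi'}}\le\frac{e_j^2}{e^{\chi_*}-1}. \tag{S8}
$$

By Eq. (S7), $\sum_j|e_j|\le C\varepsilon\chi_*$. Since $s^2/(e^s-1)\le3e^{-s/2}$ for $s>0$,

$$
\sum_j\mathrm{KL}_j\le C\varepsilon^2e^{-\chi_*/2}. \tag{S9}
$$

If the duration satisfies $t\le L/2$, every $\mathrm{KL}_j$ is zero. If $t>L/2$, Lemma 2 gives

$$
\chi_*\ge\frac{AL}{16}\Big(1+\frac{16(N+1)}L\Big)^{-\alpha}\ge\frac{K}{16\cdot17^{\alpha}}.
$$

Thus every admissible sequence satisfies $\sum_j\mathrm{KL}_j\le C\varepsilon^2e^{-c_1K}$, with $c_1=17^{-\alpha}/32$.

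### D. From information to shot count

The last step is a variant of the standard testing argument over a hypercube [16]. Let $P_x$ be the law of the full record of an $n$-shot protocol under $S^x$, including the flips. The choice of the next sequence, given the record so far, does not depend on $x$. The chain rule therefore gives

$$
\sum_j\mathrm{KL}(P_x\,\|\,P_{x^j})\le Cn\varepsilon^2e^{-c_1K}. \tag{S10}
$$

A successful protocol yields a decoder $\hat x$ with $P_x(\hat x=x)\ge1-\delta\ge3/4$ for all $x$. Data processing applied to the event $\{\hat x=x\}$ gives

$$
\mathrm{KL}(P_x\,\|\,P_{x^j})\ge\tfrac34\ln\frac1{P_{x^j}(\hat x=x)}-\ln2 .
$$

The average of $P_{x^j}(\hat x=x)$ over $x$ and $j$ is at most $\delta/H$. To see this, substitute $x'=x^j$ and note that the $H$ events $\{\hat x=x'^{\,j}\}$ are disjoint errors under $P_{x'}$.

By Jensen's inequality, the average relative entropy is at least $\frac34\ln(H/\delta)-\ln2\ge\frac14\ln(H/\delta)$. Comparison with Eq. (S10) gives

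$$
n\ge c\,H\ln(H/\delta)\,\varepsilon^{-2}e^{c_1K}.
$$

Taking $H=1$ and $H=\lfloor L/\Delta\rfloor$ completes the proof of Theorem 2. ∎

### E. Ramsey, echo and CPMG sequences

Take $H=1$. By Sec. IV D, Theorem 3 follows if every such sequence satisfies

$$
\mathrm{KL}_1\le C\varepsilon^2(\omega+1/L)^4L^{-2-8/\alpha}. \tag{S11}
$$

The right side is at least $C\varepsilon^2L^{-6-8/\alpha}$. We may assume $t>L/2$, since otherwise $\mathrm{KL}_1=0$. For a CPMG sequence with $N_p\ge1$ pulses, let $h=t/N_p$ be the pulse spacing. The echo is the case $N_p=1$.

For a Ramsey sequence, or for $h>1/2$, Lemma 2 applies with $W\le32$ and gives $\chi_*\ge cL$. Equation (S9) then gives $\mathrm{KL}_1\le C\varepsilon^2e^{-cL}$, which implies Eq. (S11).

Now let $h\le1/2$. Lemma 2 applies with $W\le16/h$ and gives

$$
\chi_*\ge cLh^\alpha. \tag{S12}
$$

The CPMG filter function [1,4] is

$$
|\hat y(\nu)|^2=\frac{16\sin^4(\nu h/4)}{\nu^2\cos^2(\nu h/2)}\times
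\begin{cases}\sin^2(\nu t/2),&N_p\text{ even},\\ \cos^2(\nu t/2),&N_p\text{ odd}.\end{cases}
$$

For $|\nu|\le1/h$ it is at most $\nu^2h^4/12$. Also $\int\nu^2|\varphi_\omega|\,d\nu\le C(\omega+1/L)^2/L$.

For $|\nu|>1/h\ge2$, the rapid decay of $f$ gives $|\varphi_\omega(\nu)|\le CL^{-J}S^*(\nu)$, where we fix $J=\max(\alpha,\,3+4/\alpha)$. Splitting the integral for $e_1$ at $|\nu|=1/h$ yields

$$
|e_1|\le C\varepsilon\Big[\frac{h^4(\omega+1/L)^2}{L}+L^{-J}\chi_*\Big].
$$

Equation (S12) gives $h^8\le C(\chi_*/L)^{8/\alpha}$. Substituting into Eq. (S8),

$$
\mathrm{KL}_1\le C\varepsilon^2\Big[\frac{(\omega+1/L)^4}{L^{2+8/\alpha}}\,\frac{\chi_*^{8/\alpha}}{e^{\chi_*}-1}+L^{-2J}\frac{\chi_*^2}{e^{\chi_*}-1}\Big].
$$

Both ratios involving $\chi_*$ are bounded, because $8/\alpha\ge1$. Since $2J\ge6+8/\alpha$, Eq. (S11) follows. ∎

## V. Hölder and Lorentzian spectra

In this section, constants may also depend on $\beta$, $B$ and $\gamma$.

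For part (i), we use Jackson's theorem on the line [14]. It states that a function in $C^\beta(\mathbb R)$ lies within $C_\beta\|S\|_{C^\beta}L^{-\beta}$, uniformly, of a bounded entire function of exponential type at most $L$. Convolution with $V_L$ reproduces such functions and has norm at most 3. Hence $\sup|S-S_L|\le CL^{-\beta}$. Choose $L=\lceil C'\varepsilon^{-1/\beta}\rceil$ so that this is at most $\varepsilon/2$, and apply Theorem 2 with accuracy $\varepsilon/2$.

For the lower bounds, lattice sums of the derivatives of $f$ are bounded, so $\|S^x-S^*\|_{C^\beta}\le C\varepsilon L^\beta$. If $B\ge2\|S^*\|_{C^\beta}$ and $L=\lfloor c'\varepsilon^{-1/\beta}\rfloor$ with $c'$ small, every $S^x$ lies in the Hölder ball. Section IV separated these spectra themselves, so its bounds apply to estimation of $S$.

For both choices of $L$, the exponent $K$ is bounded when $N\ge\varepsilon^{-(1+1/\alpha)/\beta}$, and it is of order $\varepsilon^{-1/\beta}$ when $N$ is fixed. This gives the first two rates. Theorem 3 at $\omega=0$ gives $n\ge c\,\varepsilon^{-2-(6+8/\alpha)/\beta}$, which is the third.

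For part (ii), write

$$
S(\nu)=\sum_iB_i\sum_{\pm}\frac{\gamma_i^2}{\gamma_i^2+(\nu\pm d_i)^2},\qquad B_i\ge0 .
$$

The autocorrelation is $D(r)=\sum_iB_i\gamma_ie^{-\gamma_i|r|}\cos d_ir$. Therefore

$$
|S-S_L|\le2\int_L^\infty|D(r)|\,dr\le2Be^{-\gamma L}.
$$

Take $L=\lceil\max(1,1/\gamma)\ln(\max(4B,2)/\varepsilon)\rceil$ and $N=\lceil L^{3/2}\rceil$. Then the bias is at most $\varepsilon/2$, $e^{-L}\le\varepsilon/2$, and $K\le A$. Equation (7) with accuracy $\varepsilon/2$ gives the claim. ∎

## VI. Unknown readout contrast and pulse loss

Suppose that each attenuation is increased by $\lambda_0+\lambda N_p$. We compute the resulting shift in $\mathbb EX$.

The pulse numbers of $y^+$ and $y^-$ differ only at boundaries $s$ between cells with different labels. Each such boundary contributes $-y^+(s^-)y^+(s^+)$ to their difference. Averaging as in Sec. I, an interior boundary contributes

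$$
-\frac{\mathbf 1_{[L,2L]}(s^-)+\mathbf 1_{[L,2L]}(s^+)}{8M^2}
$$

in expectation. These contributions sum to $-Lm/(4M^2)$.

The sequence $z$ has $(m-1)/2$ pulses on average, and $\int_0^\tau\psi=m(1-\cos\omega\tau)$. The total shift is therefore

$$
-m\lambda+2\cos(\omega\tau)\Big(\lambda_0+\frac{m-1}2\lambda\Big)+2m(1-\cos\omega\tau)\lambda_0=\Gamma\Big(\lambda_0-\frac\lambda2\Big),
$$

where $\Gamma=2[m(1-\cos\omega\tau)+\cos\omega\tau]$ lies in $(0,3]$.

Zero-duration experiments with zero and one pulse have attenuations $\lambda_0$ and $\lambda_0+\lambda$. Estimate them by Lemma 1, obtaining $\hat\chi^{(0)}$ and $\hat\chi^{(1)}$. Subtracting $\frac\Gamma2(3\hat\chi^{(0)}-\hat\chi^{(1)})$ from $\hat X$ removes the shift exactly. In the Ramsey-only regime no correction is needed, because $\kappa''$ has total mass $-\kappa'(0^+)=0$ on $(0,\infty)$.

The bounds of Sec. III then hold with different numerical constants, once a known upper bound on $\lambda_0+\lambda N$ is added to $\bar\chi$. This argument concerns incoherent contrast loss and does not cover coherent pulse errors.

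## VII. Comparison with other methods

VQNS [4] has the practical merit of accepting existing data. Its restart spread, however, cannot certify $S$ without further assumptions. The spectra $S^x$ of Sec. IV give identical data under all sequences of duration at most $L/2$. RSNS instead certifies the resolved spectrum $S_L$, and certifies $S$ when a smoothness or linewidth bound is available. VQNS can also be applied to non-CPMG sequences. Theorem 3 does not cover that use, but the lower bounds of Theorem 2 do.

The closest construction is that of Huang, Farfurnik, Seif, Hafezi and Liu [5], extended in Ref. [6]. They measure linear functionals of $S$ by averaging attenuations over random sequences. They also subtract an uncorrelated reference sequence, an idea that we adopt in the term $\chi[z]$. Their analysis assumes a sharp frequency cutoff and chooses the duration so that the attenuation is of order one. For uncorrelated signs on short segments of length $\tau$, the mean attenuation is $(t/\tau)\chi_R(\tau)\approx t\tau D(0)/2$ when the noise power $D(0)$ is finite. Reaching duration $L$ in that way takes order $L^2$ pulses. The decoupled cells and thin slots used here reduce this to the optimal $L^{3/2}$ for Lorentzian tails, and the identity (4) needs no cutoff.

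Kannan, Venkatesh and Cotler [7] compile prescribed linear responses into $\pi$-pulse sequences and prove matching bounds on interrogation time. Their basic model is a field with finitely many known tones. We treat a continuous stochastic spectrum, whose out-of-band part also dephases the sensor, and bound shots as a function of the pulse budget.

Other related work includes error analyses of DDNS [17], band-limited spectroscopy of control noise [18], superresolution of two tones by filter design [19], and lower bounds on attenuation under pulse timing constraints [20]. The statistical and approximation tools used above are standard. To our knowledge, the identity (4), the cost law of Theorem 2 and the CPMG bound of Theorem 3 are new.
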